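\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,22cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\partial^{\mathrm{osc}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
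\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nopagebreak\noindent}

\title[Multiscale functional inequalities from action radii alone]{Multiscale functional inequalities from action radii alone: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a random field in dimension $d$ obtained as a nonlocal transformation of a product structure. Duerinckx and Gloria derived multiscale Poincar\'e and logarithmic Sobolev inequalities for $A$ from tail bounds on action radii, under an additional independence or measurability assumption. We remove that assumption. If resampling a cube of side $\ell$ affects $A$ beyond distance $\ell$ with probability $O(\ell^{-\beta})$, where $\beta>0$, then both inequalities hold with weight $\ell^{-1-\gamma}$ for all $\gamma<\gamma_*:=\frac12(\beta-d+\sqrt{\beta^2+d^2})$, and both can fail for all $\gamma>\gamma_*$. The earlier criterion for cubes gave $\gamma=\beta-d$ under the measurability assumption. Under that assumption we reach the optimal value $\gamma=\beta$, with a logarithmic correction for the entropy. We also treat general tails, covariance inequalities, and Poisson inclusions with unbounded radii.
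\end{abstract}

\maketitle

\section{Introduction}

Multiscale functional inequalities were introduced by Duerinckx and Gloria~\cite{DG,DGc} as substitutes for the Poincar\'e, covariance, and logarithmic Sobolev inequalities for correlated random fields. They imply concentration of measure~\cite{DGc} and serve as a mixing assumption in quantitative stochastic homogenization~\cite{GNO}. The main theorems of~\cite{DG} derive them from two ingredients: a tail bound on an action radius, and a structural assumption on the way this radius depends on the field. We show that the first ingredient suffices, and we find the best decay exponent of the weight that it allows.

\subsection{Multiscale functional inequalities and action radii}

A random field $A$ satisfies the multiscale Poincar\'e inequality with an integrable weight $\pi$ if, for all functions $Z$ of $A$,
\[
\Var[Z]\le\int_0^\infty\sum_{x\in\Z^d}\E\big[(\osc_{B_{\ell+1}(x)}Z)^2\big]\,(\ell+1)^{-d}\pi(\ell)\,d\ell .
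\]
Here $\osc_SZ$ is the essential oscillation of $Z$ given the field outside $S$. Suppose that $A=A(\X)$, where $\X=(\X_x)_{x\in\Z^d}$ is a family of independent variables. The action radius $\rho_S$ is the largest distance from $S$ at which $A$ changes when $\X$ is resampled on $S$.

After applying the Efron--Stein inequality to $\X$, one has to separate the oscillation of $Z$ from the event that an action radius is large. Each of the two criteria of~\cite{DG} contains an assumption, labelled~(c), for this purpose. In~\cite[Theorem~2.6]{DG}, the action radius of a single cell must be independent of the field outside a ball of related size. In~\cite[Theorem~2.8]{DG}, which concerns cubes of all sizes, the event that an action radius exceeds $r$ must be determined by $\X$ in the annulus of width $r$ around the cube. If these radii have tails of order $\ell^{-\beta}$, that theorem gives a weight of order $\ell^{d-1-\beta}$, which is integrable only for $\beta>d$.

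\subsection{Main results}

Assume only that $\p[\rho_Q>\ell]\lesssim\ell^{-\beta}$ for all cubes $Q$ of side $\ell$, and set
\begin{equation}\label{eq:gstar}
\gamma_*:=\tfrac12\big(\beta-d+\sqrt{\beta^2+d^2}\big),\qquad\text{so that}\qquad\beta=\gamma_*+\frac{d\gamma_*}{d+2\gamma_*}.
\end{equation}
In particular $\max\{\frac\beta2,\beta-\frac d2\}<\gamma_*<\beta$.
\begin{itemize}
\item \emph{Sharp exponent.} For every $\beta>0$, the multiscale Poincar\'e and logarithmic Sobolev inequalities hold with weight $C(\ell+1)^{-1-\gamma}$ for all $\gamma<\gamma_*$. In every dimension there is a bounded $\Z^d$-stationary field with this tail for which they fail for all $\gamma>\gamma_*$ (Theorem~\ref{th:main}).
\item \emph{Locally determined radii.} Under a weaker form of assumption~(c) of~\cite[Theorem~2.8]{DG}, the weight in that theorem improves by a factor $\ell^d$, up to a logarithm for the entropy, and the covariance inequality holds in its canonical form (Theorem~\ref{th:gen}). The resulting weights are optimal for algebraic tails.
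\item \emph{Single cells.} Any moment of order larger than $d$ for the action radius of a single cell yields an integrable weight, and the threshold $d$ is optimal. A stretched exponential tail yields all three inequalities with a weight of the same type (Corollary~\ref{cor:site}).
\end{itemize}
We do not decide the endpoint $\gamma=\gamma_*$, nor the best algebraic exponent for the covariance inequality without locality. Under the stronger hypothesis that single cells have action radii with tail $\ell^{-d-\beta}$, we only show that the critical exponent lies in $[\gamma_*,\beta]$.

\subsection{Method and related work}

The gap between $\gamma_*$ and $\beta$ occurs because a rare event can separate two much likelier ones. The model case is the boundary of a majority event on $n$ bits, whose measure is of order $n^{-1/2}$; it is the classical extremal example for Margulis' inequality~\cite{Margulis}.

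For the positive results, we truncate $Z$ at every scale to an interval that does not depend on the nearby variables, and we use a martingale decomposition in the manner of Lu and Yau~\cite{LY}. To reach $\gamma_*$, we stop subdividing a cube once the conditional probability of some rare event has become too large. This device is borrowed from Beck's work on the local lemma~\cite{Beck}. The sizes of the cubes are chosen by the region-growing argument of Leighton and Rao~\cite{LR}.

Action radii were defined in~\cite{DG} after the stabilization radii of stochastic geometry, see~\cite{PY}. Poincar\'e inequalities for product measures in which moves are forbidden on rare events also appear in the work of Martinelli and Toninelli~\cite{MT}. For finitary codings, Chazottes, Gallo, and Takahashi~\cite{CGT} recently proved Gaussian concentration in terms of worst-case differences when the coding volume has a second moment; see Section~\ref{sec:fin}.

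Section~\ref{sec:crit} contains the criteria and their proofs, and Section~\ref{sec:ex} the examples. Some elementary entropy estimates are deferred to Appendix~\ref{app}.

\subsection*{Notation}
\begin{itemize}
\item $C$ denotes constants that depend only on $d$ and on the parameters in the statement at hand, and $\lesssim,\gtrsim,\simeq$ denote comparisons up to such constants.
\item Distances in $\Z^d$ are taken in the maximum norm, $B_r(x)$ is the closed lattice ball, and $B_r:=B_r(0)$. A \emph{cube} is a ball $B_m(x)$ with $m$ an integer, and its \emph{side} is $2m+1$.
\item For odd $L$, $\D_L$ is the partition of $\Z^d$ into cubes of side $L$ centered on $L\Z^d$.
\item $\E[\cdot\|\cdot]$ is the conditional expectation and $\|\cdot\|_2$ is the norm of $L^2(\p)$.
\item $\phi(u):=u\log u$ and $\Ent[F]:=\E[\phi(F)]-\phi(\E[F])$. We write $\E_S$ and $\Ent_S$ for the expectation and the entropy with respect to $\X|_S$, all other variables being frozen.
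\item $\Lambda(t):=t\log(e/t)$, which is increasing and concave on $[0,1]$.
\end{itemize}

\section{From action radii to multiscale functional inequalities}\label{sec:crit}

\subsection{Multiscale functional inequalities}

Let $\X=(\X_x)_{x\in\Z^d}$ be independent random variables with values in arbitrary measurable spaces. Let $A=(A_x(\X))_{x\in\Z^d}$, where each $A_x$ is a measurable map into a standard Borel space. No stationarity is assumed. For finite $S\subset\Z^d$ and $\sigma(A)$-measurable $Z$, set as in~\cite{DG}
\[
\osc_SZ:=\M[Z\|A|_{S^c}]+\M[-Z\|A|_{S^c}],
\]
where the conditional essential supremum $\M[Z\|A|_{S^c}]$ is the smallest $\sigma(A|_{S^c})$-measurable variable that dominates $Z$ almost surely~\cite{BCJ}. The oscillation is non-decreasing in $S$, and does not increase when $Z$ is composed with a $1$-Lipschitz function. We abbreviate
\[
\Oc_\ell(Y,Z):=(\ell+1)^{-d}\sum_{x\in\Z^d}\|\osc_{B_{\ell+1}(x)}Y\|_2\,\|\osc_{B_{\ell+1}(x)}Z\|_2,\qquad\Oc_\ell(Z):=\Oc_\ell(Z,Z).
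\]

\begin{defin}[\cite{DG}]
Let $\pi:\R_+\to\R_+$ be integrable. The multiscale Poincar\'e, covariance, and logarithmic Sobolev inequalities with weight $\pi$ state that, for all square-integrable $\sigma(A)$-measurable $Y,Z$,
\begin{align}
\Var[Z]&\le\int_0^\infty\Oc_\ell(Z)\,\pi(\ell)\,d\ell,\tag{MSG}\\
\Cov[Y;Z]&\le\int_0^\infty\Oc_\ell(Y,Z)\,\pi(\ell)\,d\ell,\tag{MCI}\\
\Ent[Z^2]&\le\int_0^\infty\Oc_\ell(Z)\,\pi(\ell)\,d\ell.\tag{MLSI}
\end{align}
\end{defin}

By truncation, it suffices to prove these for bounded $Y,Z$. For (MLSI), considering $(|Z|\vee\frac1n)\wedge n$, we may also assume $\inf Z>0$. Both (MCI) and (MLSI) imply (MSG), the latter by applying it to $1+tZ$ and letting $t\to0$.

If $Q\in\D_L$, $x\in Q$, $r\ge L$, and $\ell\ge2r$, then $Q+B_r\subset B_{\ell+1}(x)$. Hence, for $r\ge L$,
\begin{equation}\label{eq:grid}
\sum_{Q\in\D_L}\|\osc_{Q+B_r}Y\|_2\|\osc_{Q+B_r}Z\|_2\lesssim\Big(\frac rL\Big)^d\int_{2r}^{4r}\Oc_\ell(Y,Z)\,\frac{d\ell}{\ell+1}.
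\end{equation}

\begin{rem}
For a field on $\R^d$ as in~\cite{DG}, take for $A_x$ its restriction to the cell $x+[-\frac12,\frac12)^d$. The standard Borel requirement is harmless. Indeed, given $Y,Z$, these variables and their conditional essential suprema and infima for all finite $S$ involve only countably many point values of the field. Discarding the other values changes no oscillation and increases no action radius. By comparing lattice and Euclidean balls, the results below then hold for the continuum inequalities of~\cite[Definition~2.1]{DG}, with other constants $C$. The same is true of the counterexamples, extended as constants on cells.
\end{rem}

\subsection{Criteria in terms of action radii}

Let $\X'$ be an independent copy of $\X$, and let $\X^S$ be equal to $\X'$ on $S$ and to $\X$ on $S^c$.

\begin{defin}
The (minimal) \emph{action radius} of $S\subset\Z^d$ is
\[
\rho_S:=\sup\{d(x,S):A_x(\X^S)\ne A_x(\X)\},\qquad\sup\varnothing:=0.
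\]
\end{defin}

Throughout, $p:\R_+\to[0,1]$ is non-increasing and equal to $1$ on $[0,1)$. Our basic hypothesis is
\begin{equation}\tag{H}\label{H}
\p[\rho_Q>\ell]\le p(\ell)\qquad\text{for every cube $Q$, where $\ell$ is the side of $Q$.}
\end{equation}

\begin{theor}\label{th:main}
Let $d\ge1$ and $\beta>0$, and define $\gamma_*$ by~\eqref{eq:gstar}.
\begin{enumerate}[(i)]
\item If~\eqref{H} holds with $p(\ell)\le C_0\ell^{-\beta}$, then for all $0<\gamma<\gamma_*$ the field $A$ satisfies \emph{(MSG)} and \emph{(MLSI)} with weight $C(\ell+1)^{-1-\gamma}$, where $C$ depends only on $d,\beta,\gamma,C_0$.
\item There are an i.i.d.\ field $\X$ and a shift-equivariant transformation $A$ with values in $[0,1]$ that satisfy the hypothesis of~\emph{(i)} for some $C_0$, and for which neither inequality holds with weight $C(\ell+1)^{-1-\gamma}$, whatever $\gamma>\gamma_*$ and $C$.
\end{enumerate}
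\end{theor}

The second criterion covers general tails and the covariance inequality. Set
\[
q(\ell):=1\wedge\sum_{i\ge0}p(3^i\ell).
\]
We also consider the following local version of~\eqref{H}.
\begin{enumerate}
\item[(L)] For every cube $Q$, of side $\ell$, the event $\{\rho_Q>\ell\}$ is almost surely contained in an event of probability at most $p(\ell)$ that depends only on $(\X,\X')|_{Q+B_\ell}$.
\end{enumerate}
Assumption~(c) of~\cite[Theorem~2.8]{DG}, together with a tail bound on the radii used there, implies~(L).

\begin{theor}\label{th:gen}
There is a constant $C$, depending only on $d$, such that each of the following inequalities holds whenever its weight is integrable.
\begin{enumerate}[(i)]
\item Under~\eqref{H}, the field $A$ satisfies \emph{(MSG)} and \emph{(MCI)} with weight $C(\ell+1)^{d-1}q(\ell/C)$, and \emph{(MLSI)} with weight $C(\ell+1)^{d-1}\Lambda(q(\ell/C))$.
\item Under~\emph{(L)}, the field $A$ satisfies \emph{(MSG)} and \emph{(MCI)} with weight $C(\ell+1)^{-1}p(\ell/C)$, and \emph{(MLSI)} with weight $C(\ell+1)^{-1}\Lambda(p(\ell/C))$.
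\end{enumerate}
\end{theor}

\begin{cor}\label{cor:site}
If $\sup_x\p[\rho_{\{x\}}>\ell]\le C_0\ell^{-d-\beta}$ for some $\beta>0$ and all $\ell\ge1$, then the conclusion of Theorem~\ref{th:main}(i) holds. For $\beta=0$, \emph{(MSG)} may fail for every integrable weight. If $\sup_x\p[\rho_{\{x\}}>\ell]\le C_0e^{-\ell^\alpha/C_0}$ for some $\alpha>0$, then \emph{(MSG)}, \emph{(MCI)}, and \emph{(MLSI)} hold with weight $Ce^{-\ell^\alpha/C}$.
\end{cor}

The positive assertions of the corollary follow from the two theorems, because~\eqref{eq:union} below gives $\p[\rho_Q>\ell]\le\sum_{x\in Q}\p[\rho_{\{x\}}>\ell]$. The case $\beta=0$ and Theorem~\ref{th:main}(ii) are treated in Section~\ref{sec:ex}.

\subsection{Localization and truncation}\label{sec:tools}

We first show that a large action radius is always witnessed by a rare local event, possibly on a much larger scale.

\begin{lem}\label{lem:loc}
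For all $S,T_1,T_2,\ldots\subset\Z^d$, setting $T:=\bigcup_iT_i$,
\begin{equation}\label{eq:union}
\p\big[A(\X^T)|_S\ne A(\X)|_S\big]\le\sum_i\p\big[A(\X^{T_i})|_S\ne A(\X)|_S\big].
\end{equation}
Assume further~\eqref{H} with $q(\ell)\to0$ as $\ell\to\infty$, and let $L_0<L_1<\ldots$ be odd integers. For $j\ge1$ and finite nonempty $S$, there are measurable sets of configurations $E_j(S)$, non-decreasing in $S$, such that
\begin{enumerate}[(a)]
\item $E_j(S)$ depends only on the coordinates in $S+B_{6L_j}$;
\item $\p[\X\in E_j(S)]\lesssim\big((L_j+\diam S)/L_{j-1}\big)^dq(L_{j-1})$;
\item for all $k\ge0$, almost surely on $\{\rho_S>3L_k\}$, there is $j>k$ such that $\X\in E_j(S)$ or $\X^S\in E_j(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
For finitely many sets, \eqref{eq:union} follows by resampling them one after the other with fresh copies of $\X$. In general, encode $A|_S$ injectively by a $[0,1]$-valued function $f(\X)$. Approximating $f$ in $L^1$ by functions of finitely many coordinates shows that $f(\X^{T_1\cup\ldots\cup T_n})\to f(\X^T)$ in probability, and Fatou's lemma gives~\eqref{eq:union}.

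Fix $Q\in\D_L$. For each $i\ge0$, consider the cubes of $\D_{3^iL}$ that meet the shell $\{x:2\cdot3^iL<d(x,Q)\le2\cdot3^{i+1}L\}$. There are at most $C$ of them, and their distance to $Q$ exceeds their side. If $T$ is the union of all these cubes, then~\eqref{eq:union} and~\eqref{H} give $\p[A(\X^T)|_Q\ne A(\X)|_Q]\lesssim q(L)$. By Fubini's theorem, this still holds with $\X'$ frozen at a suitable value. Note that $T^c\subset Q+B_{2L}$. Doing this for all $Q\in\D_{L_j}$ defines a field $A^j$ such that $A^j_x$ is a function of $\X|_{B_{3L_j}(x)}$ and
\[
\p[A^j|_Q\ne A|_Q]\lesssim q(L_j)\qquad\text{for all }Q\in\D_{L_j}.
\]
Let $E_j(S)$ be the set of configurations for which $A^{j-1}$ and $A^j$ differ somewhere in $S+B_{3L_j}$. Then (a) and (b) hold.

If $\rho_S>3L_k$, there are $i\ge k$ and $x$ with $3L_i<d(x,S)\le3L_{i+1}$ and $A_x(\X)\ne A_x(\X^S)$. As $A^i_x(\X)=A^i_x(\X^S)$, one of the two configurations satisfies $A^i_x\ne A_x$. Since $q(L_j)\to0$, almost surely it also satisfies $A^j_x=A_x$ for infinitely many $j$. Thus $A^{j-1}_x\ne A^j_x$ for some $j>i$, which proves~(c).
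\end{proof}

Next we describe the truncation of a bounded $\sigma(A)$-measurable variable $Z$ along a tree. Consider a finite tree whose root has level $K$ and in which the level drops by one from parent to child. We reserve the letter $V$ for a node of level $k<K$, the letter $U$ for its parent, and the letter $M$ for an ancestor of level $j>k$, possibly $M=U$. Suppose that each node $V$ carries a finite set $\hat V\subset\hat U$, that the root carries the set $\Z^d$, and that radii $r_k\ge0$ are given.

We use one independent copy of $\X$ for each level, and define $\X^{\hat V}$ and $\rho_{\hat V}$ with the copy of level $k$. With $S=\hat V+B_{r_k}$, write the interval $[-\M[-Z\|A|_{S^c}],\M[Z\|A|_{S^c}]]$ as a function of $A|_{S^c}$, and let $I^0_V$ be the value of this function at $A(\X^{\hat V})|_{S^c}$. Let $\Pi_I$ denote the nearest-point projection onto an interval $I$. At the root we take the deterministic interval $[\inf Z,\sup Z]$ and the variable $Z$, and we set recursively
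\[
I_V:=\Pi_{I_U}(I_V^0),\qquad Z_V:=\Pi_{I_V}(Z)=\Pi_{I_U}\big(\Pi_{I_V^0}(Z)\big).
\]
The length $|I_V^0|$ has the law of $\osc_SZ$, and $Z\in I_V^0$ almost surely on $\{\rho_{\hat V}\le r_k\}$. Therefore:
\begin{enumerate}
\item[(T1)] $Z_V\in I_V\subset I_U$ and $\E[|I_V|^2]\le\E[(\osc_{\hat V+B_{r_k}}Z)^2]$;
\item[(T2)] $I_V$ depends only on $\X|_{\hat V^c}$ and on the copies of level at least $k$;
\item[(T3)] $Z_V=Z_U$ almost surely on $\{\rho_{\hat V}\le r_k\}$.
\end{enumerate}
The effect of truncation on entropies is controlled by the following lemma, proved in Appendix~\ref{app}.

\begin{lem}\label{lem:ent}
Let entropies be taken with respect to a probability measure $\nu$. Let $f,g$ take values in a common subinterval of $\R_+$ of length at most $J^{1/2}$, and let $0<\delta\le1$. Then, with a universal constant $C$,
\begin{enumerate}[(i)]
\item $\Ent[f^2]^{1/2}\le\Ent[g^2]^{1/2}+C\big(\log\frac e\delta\big)^{1/2}\big(\nu[(f-g)^2]+\delta J\big)^{1/2}$;
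\item $\Ent[f^2]\le C\big(\log\frac e\delta\big)\big((J\wedge\nu[f^2])+\delta J\big)$, and in particular $\Ent[f^2]\le CJ$;
\item $\Ent[f^2]\le\Ent[g^2]+CJ\Lambda(\nu[f\ne g])$;
\item $(1-\e)\Ent[F]\le\Ent[F+\e^2\nu[F]]\le\Ent[F]$ for all bounded $F\ge0$ and all $\e>0$.
\end{enumerate}
\end{lem}

\subsection{Proofs of the criteria}

Theorem~\ref{th:gen} is the simpler of the two results and comes first.

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Let $Y,Z$ be bounded. The argument has three steps.

\step1{Exceptional events.}
Let $L_k:=9^k$ and $r_k:=15L_k$. The root is the cube of $\D_{L_K}$ centered at $0$, and the nodes of level $0\le k<K$ are its subcubes $V\in\D_{L_k}$, with $\hat V:=V+B_{7L_k}$. We claim that there are events $D_{V,j}$, $j>k$, that cover $\{\rho_{\hat V}>r_k\}$ almost surely, with
\[
\p[D_{V,j}]\lesssim q_{k,j}:=\begin{cases}q(L_{j-1})&\text{in case (i)},\\ p(L_{j-1})\one_{j=k+1}&\text{in case (ii)},\end{cases}
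\]
and such that, for $j<K$, the event $D_{V,j}$ depends only on $\X|_{\hat M}$ and on the copy of level $k$.

In case~(i), take the event that $\X$ or $\X^{\hat V}$ belongs to $E_j(\hat V)$, and note that $\hat V+B_{6L_j}\subset\hat M$. In case~(ii), the cube $\hat V$ has side $r_k$ and $\hat V+B_{r_k}\subset\hat U$. We take for $D_{V,k+1}$ the event given by~(L), and let the others be empty.

Set $D_{V,M}:=D_{V,j}$ if $M$ has level $j<K$, and $D_{V,M}:=\bigcup_{j\ge K}D_{V,j}$ if $M$ is the root. By~(T2), $D_{V,M}$ and $I_M$ depend on disjoint sets of independent variables.

\step2{Covariance inequality.}
Truncate both $Y$ and $Z$, with intervals $I^Y$ and $I^Z$. Order the sites of the root so that each node consists of consecutive sites, and let $R_V$ be the set of sites that precede $V$. If $\E'$ denotes integration over all the copies, then $\Delta_V:=\E'(\E_{R_V}-\E_{R_V\cup V})$ is an orthogonal projection. Moreover $\Delta_U$ is the sum of the mutually orthogonal projections $\Delta_V$ over the children $V$ of $U$. Setting $\mathcal C_V:=\E[\Delta_VY_V\,\Delta_VZ_V]$, we find
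\[
\mathcal C_U-\sum_V\mathcal C_V=\sum_V\Big(\E[(Y_U-Y_V)\Delta_VZ_U]+\E[(Z_U-Z_V)\Delta_VY_V]\Big).
\]
By (T1)--(T3), we have $|Y_U-Y_V|\le\sum_M|I^Y_M|\one_{D_{V,M}}$, and $|\Delta_VZ_U|\le\E'\E_{R_V}|I^Z_M|$ for every ancestor $M$ of $V$. The event $D_{V,M}$ is independent of $|I^Y_M|\,\E'\E_{R_V}|I^Z_M|$. The second expectation is handled in the same way, so the term indexed by $V$ is at most
\[
2\sum_M\p[D_{V,M}]\,\E[|I_M^Y|^2]^{1/2}\,\E[|I_M^Z|^2]^{1/2}.
\]
At level $0$ we use $\mathcal C_V\le\E[|I_V^Y|^2]^{1/2}\E[|I_V^Z|^2]^{1/2}$. Let $W_0:=1$ and $W_j:=\sum_{k<j}9^{(j-k)d}q_{k,j}$. Summing over the tree and using~(T1) and~\eqref{eq:grid},
\[
\mathcal C_{\rm root}\lesssim\sum_{j<K}W_j\int_{44L_j}^{88L_j}\Oc_\ell(Y,Z)\frac{d\ell}{\ell+1}+\sup|Y|\sup|Z|\sum_{j\ge K}W_j.
\]
For $j\ge1$ we have $W_j\lesssim L_j^dq(L_{j-1})$ in case~(i), and $W_j\lesssim p(L_{j-1})$ in case~(ii). Integrability of the weight thus implies $\sum_jW_j<\infty$. As $K\to\infty$, the left-hand side tends to $\Cov[Y;Z]$, by backward martingale convergence and Kolmogorov's zero-one law. This proves (MCI), hence (MSG).

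\step3{Logarithmic Sobolev inequality.}
Let $Z\ge0$. Subadditivity of the entropy for product measures~\cite[Chapter~4]{BLM} gives $\E[\Ent_U[Z_U^2]]\le\sum_V\E[\Ent_V[Z_U^2]]$. We change $Z_U$ into $Z_V$ on the events $D_{V,M}$, one at a time. All intermediate functions take values in $I_U\subset I_M$, and $I_M$ does not depend on $\X|_V$. By Lemma~\ref{lem:ent}(iii), independence, and Jensen's inequality,
\begin{align*}
\E[\Ent_V[Z_U^2]]-\E[\Ent_V[Z_V^2]]&\le C\sum_M\E\big[|I_M|^2\Lambda(\E_V\one_{D_{V,M}})\big]\\
&\le C\sum_M\Lambda(\p[D_{V,M}])\,\E[|I_M|^2].
\end{align*}
At level $0$, Lemma~\ref{lem:ent}(ii) gives $\Ent_V[Z_V^2]\lesssim|I_V|^2$. Since $\Lambda$ is subadditive, we conclude as in Step~2 with $\Lambda(q_{k,j})$ in place of $q_{k,j}$.
\end{proof}

The factor $\ell^d$ in case~(i) arises because an exceptional event on a large scale is charged once for each small cube that it affects. In the next proof it is charged only through its conditional probability, and we stop subdividing wherever this probability exceeds a threshold.

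\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
It suffices to prove (MLSI) for bounded $Z$ with $\inf Z>0$. Set
\[
2\kappa:=\beta-2\gamma+\frac{\beta\gamma}{d+\gamma}=\frac{\beta(d+2\gamma)-2\gamma(d+\gamma)}{d+\gamma}.
\]
The condition $\gamma<\gamma_*$ means that $\kappa>0$, and we also have $\kappa\le\beta-\gamma$. Define
\[
L_k:=3^{k^2},\qquad r_k:=3L_k,\qquad\e_k:=k^{-4},\qquad\theta_k:=L_k^{\gamma-\beta+\kappa}\le1.
\]
Note that $L_{k+1}\le C^kL_k$ for $k\ge1$, and that $C^k$ is negligible compared to any positive power of $L_k$. We fix a large integer $k_0$, depending only on $d$, and let $K>k_0$. Constants do not depend on $K$ or $Z$. There are five steps.

\step1{Construction of the tree.}
We build a deterministic tree with levels $k_0,\ldots,K$ from the root down, and truncate $Z$ along it as in Section~\ref{sec:tools}. A node $U$ carries a cube, also denoted by $U$, the set $\hat U\supset U$, and a set $R_U$ of coordinates that are already integrated out. Let
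\[
\F_U^-:=\sigma(\X|_{(R_U\cup\hat U)^c})\ \subset\ \F_U^+:=\sigma(\X|_{R_U^c}).
\]
The node also carries two bounded $\F_U^-$-measurable variables: an indicator $\chi_U$, which vanishes if we have stopped, and a floor $c_U\ge0$. We set
\[
F_U:=c_U+\E[Z_U^2\|\F_U^+],\qquad J_U:=\E[|I_U|^2\|\F_U^-],\qquad h_U(S):=\E[\chi_U\Ent_S[F_U]].
\]
For $S\subset\hat U$ we have $h_U(S)=\E[\chi_U\phi(F_U)]-\E[\chi_U\phi(\E_SF_U)]$, whence the chain rule
\begin{equation}\label{eq:chain}
h_U(S\cup T)-h_U(S)=\E\big[\chi_U\Ent_T[\E_SF_U]\big]\ge0\qquad\text{for }S,T\subset\hat U.
\end{equation}

The root is the cube $U\in\D_{L_K}$ centered at $0$, with $\hat U=\Z^d$, $R_U=\varnothing$, $\chi_U=1$, and $c_U=0$. Every other node, of level $k$, will have the form
\begin{equation}\label{eq:form}
V=Q+B_{7wL_k},\qquad\hat V=V+B_{7L_k},\qquad Q\in\D_{L_k},\quad w\in\{0,\ldots,k^6-1\}.
\end{equation}
We call $Q$ its \emph{seed}. For a node $M$ of level $j<K$ let $E_M:=E_j(M+B_{L_j})$, and for the root let $E_M:=\bigcup_{j\ge K}E_j(M+B_{L_K})$. By Lemma~\ref{lem:loc}, $E_M$ depends only on the coordinates in $\hat M$, and
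\begin{equation}\label{eq:PE}
P_M:=\p[\X\in E_M]\le C^jL_j^{-\beta}.
\end{equation}

Suppose that $U$ has level $k+1>k_0$, and that $U$ and its ancestors have been constructed. Let $Q_1,\ldots,Q_n$ be the cubes of $\D_{L_k}$ that meet $U\setminus R_U$, so that $n\le C^k$. (If $n=0$, then $U$ has no children.) For $k_0$ large,
\begin{equation}\label{eq:inside}
Q_i+B_{7k^6L_k}\subset U+B_{L_{k+1}}\subset\hat U.
\end{equation}
We choose children $V_1,\ldots,V_n$ with these seeds successively. Put $T_0:=\varnothing$ and $T_i:=T_{i-1}\cup\hat V_i$. For $0\le w\le k^6$, the quantity
\[
u(w):=h_U\big(T_{i-1}\cup(Q_i+B_{7wL_k})\big)-h_U(T_{i-1})
\]
is non-decreasing in $w$ and lies in $[0,h_U(\hat U)]$. There is $w<k^6$ such that
\begin{equation}\label{eq:grow}
u(w+1)-u(w)\le\e_k\big(u(w)+\tfrac1nh_U(\hat U)\big).
\end{equation}
Otherwise $h_U(\hat U)>0$, and $u(w)+\frac1nh_U(\hat U)$ would grow by a factor $1+\e_k$ at each step. This would give $2n\ge(1+k^{-4})^{k^6}\ge2^{k^2}$, which is false for $k\ge k_0$. With this $w$ we define $V=V_i$ by~\eqref{eq:form}, and we set
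\[
R_V:=R_U\cup T_{i-1},\qquad G_V:=\E_{T_{i-1}}F_U,\qquad c_V:=c_U+\e_k^2\,\E_{\hat V}G_V>0.
\]
Finally, for each ancestor $M$ of $V$, of level $j>k$, let
\[
\mu_{V,M}^\pm:=\p[\X\in E_M\|\F_V^\pm],\qquad\lambda_{V,M}^\pm:=\mu^\pm_{V,M}\Big(1+\frac{J_M}{c_V}\Big),
\]
and define
\[
\chi_V:=\chi_U\prod_M\one\{\lambda^-_{V,M}\le2^{j-k}\theta_j\}.
\]
Since $\F_M^-\subset\F_U^-\subset\F_V^-\subset\F_V^+\subset\F_U^+\subset\F_M^+$, the variables $c_V$ and $\chi_V$ are $\F_V^-$-measurable. This completes the construction.

\step2{Properties of the tree.}
Order the nodes of each level lexicographically. By induction on the level,
\begin{equation}\label{eq:order}
R_U\cup\hat U\subset R_{U'},\quad\text{hence}\quad\F_{U'}^+\subset\F_U^-,\qquad\text{whenever $U$ precedes $U'$.}
\end{equation}
The seed of a child of $U$ then lies in $R_{U'}$, so it is not the seed of a child of $U'$. Thus distinct nodes of the same level have distinct seeds. By~\eqref{eq:inside}, all descendants $V$ of $M$ satisfy $\hat V\subset M+B_{L_j}$. Consequently, $M$ has at most $C^j(L_j/L_k)^d$ descendants of level $k$.

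Set
\[
\Sigma_j:=\sum_{M\text{ of level }j}\E[J_M],\qquad\Ec_K:=\int_0^\infty\Oc_\ell(Z)(\ell+1)^{-1-\gamma}d\ell+L_K^{-\gamma}\sup Z^2.
\]
Since seeds are distinct, (T1) and~\eqref{eq:grid} with $r=10j^6L_j$ give, for $j<K$,
\begin{equation}\label{eq:Sigma}
\Sigma_j\le C^jL_j^\gamma\,\Ec_K,
\end{equation}
and this is trivially true for $j=K$ as well. Finally, by~(T2), neither $I_M$ nor $J_M$ depends on $\X|_{\hat M}$. Therefore
\begin{equation}\label{eq:J}
\E[|I_M|^2\|\F_V^\pm]=J_M,\qquad J_U\le J_M,\qquad\E[J_M\mu_{V,M}^\pm]=P_M\,\E[J_M].
\end{equation}

\step3{Recursion for the entropy.}
Let
\[
H_k:=\sum_{V\text{ of level }k}h_V(V),\qquad\hat H_k:=\sum_{V\text{ of level }k}h_V(\hat V)
\]
for $k_0\le k\le K$, so that $\hat H_K=\Ent[Z^2]$. For $k<K$, let $\tilde G_V:=G_V+\e_k^2\E_{\hat V}G_V=c_V+\E[Z_U^2\|\F_V^+]$, and define the error
\[
\Rc_k:=k^2\sum_{V\text{ of level }k}\E\Big[\chi_U\big(F_V^{1/2}-\tilde G_V^{1/2}\big)^2+(\chi_U-\chi_V)\big(J_U\wedge\E_{\hat V}\tilde G_V\big)+L_k^{-\beta}J_U\Big].
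\]
The goal of this step is
\begin{equation}\label{eq:rec}
H_K^{1/2}\le\tfrac12\Ent[Z^2]^{1/2}+C\Ec_K^{1/2}+C\sum_{k=k_0}^{K-1}\Rc_k^{1/2}.
\end{equation}

Fix $U$ of level $k+1$. By~\eqref{eq:chain}, for each child $V$ with its chosen $w$,
\begin{align*}
a_V&:=\E[\chi_U\Ent_{\hat V}[G_V]]=u(w+1),\\
m_V&:=\E[\chi_U\Ent_{\hat V}[\E_VG_V]]=u(w+1)-u(w).
\end{align*}
We have $\sum_Va_V=h_U(T_n)$ and $U\setminus R_U\subset T_n\subset\hat U$, and $F_U$ does not depend on $\X|_{R_U}$. Together with~\eqref{eq:grow}, this gives
\[
h_U(U)\le\sum_Va_V\le h_U(\hat U),\qquad\sum_Vm_V\le2\e_kh_U(\hat U).
\]
Applying Lemma~\ref{lem:ent}(iv) to $G_V$ and to $\E_VG_V$, and using the chain rule once more, we get $\E[\chi_U\Ent_{\hat V}[\tilde G_V]]\le a_V$ and
\[
(1-\e_k)a_V\le\E[\chi_U\Ent_{\hat V}[\tilde G_V]]\le\E[\chi_U\Ent_V[\tilde G_V]]+m_V.
\]
Summing over all nodes $V$ of level $k$, we obtain
\begin{equation}\label{eq:split}
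\sum_V\E[\chi_U\Ent_{\hat V}[\tilde G_V]]\le\hat H_{k+1},\qquad H_{k+1}\le\sum_V\E[\chi_U\Ent_V[\tilde G_V]]+3\e_k\hat H_{k+1}.
\end{equation}

We now pass from $\tilde G_V$ to $F_V$. Write
\[
N(\xi):=\big(c_V+\E[\xi^2\|\F_V^+]\big)^{1/2},\qquad\text{so that}\qquad\tilde G_V^{1/2}=N(Z_U),\quad F_V^{1/2}=N(Z_V).
\]
The map $N$ is $1$-Lipschitz for the conditional $L^2$ norm. If $\xi\in I_U$, then $N(\xi)$ lies between $N(\min I_U)$ and $N(\min I_U)+J_U^{1/2}$, and these bounds do not depend on $\X|_{\hat V}$. So Lemma~\ref{lem:ent} applies to $N(Z_U)$ and $N(Z_V)$, as functions of $\X|_{\hat V}$ or of $\X|_V$, with $J=J_U$ and $\delta=L_k^{-\beta}$. Here $\log\frac e\delta\lesssim k^2$.

Where $\chi_V=1$ we use item~(i). Where $\chi_U-\chi_V=1$ we bound $\E_{\hat V}\Ent_V$ by $\Ent_{\hat V}$ and use item~(ii). By Minkowski's inequality, \eqref{eq:split} becomes
\[
\hat H_k^{1/2}\le\hat H_{k+1}^{1/2}+C\Rc_k^{1/2},\qquad H_{k+1}^{1/2}\le H_k^{1/2}+C\Rc_k^{1/2}+2k^{-2}\hat H_{k+1}^{1/2}.
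\]
The first inequality bounds every $\hat H_k^{1/2}$ by $\Ent[Z^2]^{1/2}+C\sum_i\Rc_i^{1/2}$. We insert this in the second and sum over $k$, with $k_0$ so large that $\sum_{k\ge k_0}2k^{-2}\le\frac12$. As a function of $\X|_{\hat V}$, the variable $N(Z_V)$ ranges in an interval of length $J_V^{1/2}$, so Lemma~\ref{lem:ent}(ii) and~\eqref{eq:Sigma} give $H_{k_0}\lesssim\Sigma_{k_0}\lesssim\Ec_K$. This proves~\eqref{eq:rec}.

\step4{Crossings of the thresholds.}
Set $b_{V,M}^\pm:=\chi_U\,\mu_{V,M}^\pm\one\{\lambda_{V,M}^\pm>2^{j-k}\theta_j\}$. We claim that for every node $M$ of level $j$ and every $k<j$, summing over the descendants $V$ of $M$ of level $k$,
\begin{equation}\label{eq:cross}
\sum_V\E[J_Mb_{V,M}^\pm]\le C^jL_j^{-\beta}\,\E[J_M].
\end{equation}
For $j=k+1$ this follows from~\eqref{eq:PE} and~\eqref{eq:J}, as $M$ has at most $C^j$ children.

Let $j>k+1$. If $b_{V,M}^\pm\ne0$, then $\lambda_{U,M}^-\le2^{j-k-1}\theta_j<\frac12\lambda_{V,M}^\pm$. Since $c_V\ge c_U$, this forces $\mu_{V,M}^\pm>2\mu_{U,M}^-$. Now $s\log(s/t)-s+t$ is nonnegative, and it is at least $s/6$ for $s\ge2t$. Also $\E[\mu_{V,M}^\pm\|\F_U^-]=\mu_{U,M}^-$; in particular $\mu_{V,M}^\pm$ vanishes almost surely where $\mu_{U,M}^-$ does. Therefore
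\[
\E[J_Mb_{V,M}^\pm]\le6\big(\Psi(\F_V^\pm)-\Psi(\F_U^-)\big),\qquad\Psi(\F):=\E\big[J_M\,\phi(\p[\X\in E_M\|\F])\big].
\]
By Jensen's inequality, $\Psi$ is non-decreasing on $\sigma$-algebras containing $\F_M^-$, with values between $\phi(P_M)\E[J_M]$ and $0$. The children of $U$ thus contribute at most $C^k(\Psi(\F_U^+)-\Psi(\F_U^-))$. By~\eqref{eq:order}, the sum over $U$ telescopes and is at most $C^kP_M\log(1/P_M)\,\E[J_M]$. By~\eqref{eq:PE} and $\log L_j\lesssim j^2$, this proves~\eqref{eq:cross}.

\step5{Estimate of the errors and conclusion.}
We start with the first term of $\Rc_k$. By~(T3) and Lemma~\ref{lem:loc}(c), $Z_U$ and $Z_V$ coincide outside the events
\[
D_M^+:=\{\X\in E_M\},\qquad D_M^-:=\{\X^{\hat V}\in E_M\},
\]
where $M$ ranges over the ancestors of $V$. Given $\F_V^+$, the event $D_M^\pm$ has probability $\mu_{V,M}^\pm$, and by~(T2) it is independent of $I_M$. We change $Z_U$ into $Z_V$ on these events, one at a time.

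Consider one such change, from $\xi$ to $\xi'$, on the event $D=D_M^\pm$, and omit the indices of $\mu,\lambda,b$. Both $\xi$ and $\xi'$ lie in $I_U\subset I_M$. On the one hand,
\[
|N(\xi)-N(\xi')|^2\le\E[|I_M|^2\one_D\|\F_V^+]=\mu J_M.
\]
On the other hand, with $\zeta:=\max I_M$, we have $|\xi^2-\xi'^2|\le2\zeta|I_U|\one_D$ and $\E[\zeta^2\|\F_V^+]\le2N(\xi)^2+2J_M$. The Cauchy--Schwarz inequality gives
\begin{align*}
|N(\xi)^2-N(\xi')^2|^2&\le4\,\E[\zeta^2\one_D\|\F_V^+]\,\E[|I_U|^2\one_D\|\F_V^+]\\
&\le8\mu\big(N(\xi)^2+J_M\big)(J_U\wedge\mu J_M).
\end{align*}
Dividing by $N(\xi)^2\ge c_V$, we get $|N(\xi)-N(\xi')|^2\le8\lambda\,(J_U\wedge\mu J_M)$. We use this bound if $\lambda\le2^{j-k}\theta_j$, and the first bound otherwise. Adding up the changes by the Cauchy--Schwarz inequality with weights $2^j$ yields
\begin{equation}\label{eq:err1}
\chi_U\big(F_V^{1/2}-\tilde G_V^{1/2}\big)^2\le\sum_{M,\pm}C^j\Big(\theta_j\big(J_U\wedge\mu_{V,M}^\pm J_M\big)+J_Mb_{V,M}^\pm\Big).
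\end{equation}

For the second term of $\Rc_k$, suppose that $\chi_U-\chi_V=1$. Then some ancestor $M$ has $\lambda_{V,M}^->2^{j-k}\theta_j$, so that
\[
J_M\wedge c_V\le\frac{2J_M}{1+J_M/c_V}=\frac{2J_M\mu_{V,M}^-}{\lambda_{V,M}^-}\le2\theta_j^{-1}J_Mb_{V,M}^-.
\]
As $J_U\le J_M$ and $\E_{\hat V}\tilde G_V\le2\e_k^{-2}c_V$, we deduce
\begin{equation}\label{eq:err2}
(\chi_U-\chi_V)\big(J_U\wedge\E_{\hat V}\tilde G_V\big)\le\sum_MC^j\theta_j^{-1}J_Mb_{V,M}^-.
\end{equation}

We take expectations in~\eqref{eq:err1} and~\eqref{eq:err2}, and sum over $V$. Using~\eqref{eq:PE}, \eqref{eq:J}, \eqref{eq:cross}, and the bounds on the numbers of children and descendants, we find
\[
\Rc_k\le\sum_{j=k+1}^KC^j\Big(\theta_j\min\big\{\Sigma_{k+1},\,(L_j/L_k)^dL_j^{-\beta}\Sigma_j\big\}+\theta_j^{-1}L_j^{-\beta}\Sigma_j\Big),
\]
where the third term of $\Rc_k$ has been absorbed in the summand $j=k+1$. We insert~\eqref{eq:Sigma} and bound the minimum by a geometric mean:
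\[
\min\big\{L_k^\gamma,\,L_k^{-d}L_j^{d+\gamma-\beta}\big\}\le(L_k^\gamma)^{\frac d{d+\gamma}}\big(L_k^{-d}L_j^{d+\gamma-\beta}\big)^{\frac\gamma{d+\gamma}}=L_j^{\gamma-\frac{\beta\gamma}{d+\gamma}}=\theta_j^{-1}L_j^{-\kappa}.
\]
Since also $\theta_j^{-1}L_j^{\gamma-\beta}=L_j^{-\kappa}$, we obtain $\Rc_k\le\Ec_K\sum_{j>k}C^j3^{-\kappa j^2}$. Hence $\sum_k\Rc_k^{1/2}\lesssim\Ec_K^{1/2}$, and~\eqref{eq:rec} becomes
\[
H_K^{1/2}\le\tfrac12\Ent[Z^2]^{1/2}+C\Ec_K^{1/2}.
\]
Here $H_K=\E[\Ent_U[Z^2]]$, where $U$ is the centered cube of side $L_K$. By backward martingale convergence and the zero-one law, $H_K\to\Ent[Z^2]<\infty$ as $K\to\infty$. Absorbing the first term on the right proves (MLSI).
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples show that the criteria are sharp, and the last two are applications. For algebraic tails $p(\ell)\simeq\ell^{-\beta}$ the outcome is as follows.

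\begin{center}
\begin{tabular}{|l|c|l|}
\hline
\textbf{Field}&\textbf{Hypothesis}&\textbf{Conclusion}\\\hline
Thin walls&(H)&(MSG), (MLSI) fail for $\gamma>\gamma_*$\\\hline
Duplicated marks&(L)&the weights of Theorem~\ref{th:gen}(ii) are optimal\\\hline
Poisson inclusions&(L)&(MLSI) holds for unbounded radii\\\hline
Finitary codings&(H)&(MSG), (MLSI) hold for $\gamma<\gamma_*$\\\hline
\end{tabular}
\end{center}

\subsection{Thin walls}

We construct a field that signals, at a distant site, when a configuration lies on the boundary of an intersection of majority events. Signals are rare, but no modification of $A$ on a small ball can cross that boundary.

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $\tau:=d/(d+2\gamma_*)\in(0,1)$. Then $d(1-\tau)=2\tau\gamma_*$, and $\beta=(1+\tau)\gamma_*$ by~\eqref{eq:gstar}.

\step1{The field and its action radii.}
Let $L$ range over all sufficiently large powers of $2$. Set $r:=\lceil L^\tau\rceil$ and $\Gamma:=r\Z^d\cap B_L$. The cardinality $n$ of $\Gamma$ is odd, and $n\simeq(L/r)^d\simeq L^{2\tau\gamma_*}$. Let $m=m(L)$ be the smallest positive integer with $2^{-m}m^{1+d+\beta}\le L^{-d-\gamma_*}$. It is non-decreasing in $L$, and
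\[
m\simeq\log L,\qquad2^{-m}\simeq m^{-1-d-\beta}L^{-d-\gamma_*}.
\]
Let $\Gamma_i:=\Gamma+10iLe_1$ for $1\le i\le m$. The variable $\X_x$ is a family of independent uniform signs $\omega_{x,y}^L$, indexed by $L$ and by $y\in\bigcup_i\Gamma_i$. For $z\in\Z^d$ define
\[
s_i^{L,z}:=\sum_{y\in\Gamma_i}\omega^L_{z+y,y},\qquad Y^{L,z}:=\min_{1\le i\le m}s_i^{L,z},\qquad A_z:=\Big(\X_z,\big(\one\{Y^{L,z}=1\}\big)_L\Big).
\]
Different pairs $(L,z)$ use disjoint sets of signs. The transformation is shift-equivariant, and $A_z$ is a countable family of bits, which we encode injectively as a number in $[0,1]$. We have
\[
\p[Y^{L,z}>0]=2^{-m},\qquad\p[Y^{L,z}=1]\lesssim m2^{-m}n^{-1/2}\lesssim(mL)^{-d-\beta}.
\]
Let $Q$ be a cube of side $\ell$. If $\rho_Q>\ell$, then $Y^{L,z}=1$ before or after resampling, for some $(L,z)$ with $\ell<d(z,Q)\le11mL$. For each $L$ there are at most $C(mL)^d$ such points $z$. Hence
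\[
\p[\rho_Q>\ell]\lesssim\sum_{L:\,11mL>\ell}(mL)^{-\beta}\lesssim\ell^{-\beta}.
\]

\step2{Failure of the Poincar\'e inequality.}
Fix $L$ and let $Z:=\max_{z\in B_L}\one\{Y^{L,z}>0\}$. Then
\[
\Var[Z]\simeq\eta:=L^d2^{-m}\simeq m^{-1-d-\beta}L^{-\gamma_*}.
\]
Let $S=B_{\ell+1}(x)$. As $A|_{S^c}$ determines $\X|_{S^c}$, the oscillation $\osc_SZ$ vanishes unless $S$ meets $\bigcup_iB_{2L}(10iLe_1)$. This leaves at most $Cm(L+\ell)^d$ values of $x$. We distinguish three ranges of $\ell$.

Suppose first that $2(\ell+1)<r$. For each $z$, the ball $S$ contains at most one of the signs entering $Y^{L,z}$, and if it contains one, then $z\notin S$. The two values of this sign give odd values $Y_-\le Y_+\le Y_-+2$ of $Y^{L,z}$, both determined by $\X|_{S^c}$. Either they have the same sign, or $(Y_-,Y_+)=(-1,1)$, in which case $A_z$ tells which one occurs. So $Z$ is a function of $A|_{S^c}$, and $\Oc_\ell(Z)=0$.

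Suppose next that $r\le2(\ell+1)\le L$. For each $z$, the ball $S$ meets at most one of the sets $z+\Gamma_i$, in $t\lesssim((\ell+1)/r)^d$ points. The sign of $Y^{L,z}$ is determined by $\X|_{S^c}$ unless $|s_i^{L,z}|\le2t$ and the other $m-1$ sums are positive. This has probability at most $C2^{-m}tn^{-1/2}$. A union bound over $z\in B_L$ gives $\E[(\osc_SZ)^2]\lesssim\eta((\ell+1)/r)^dn^{-1/2}$, and therefore
\[
\Oc_\ell(Z)\lesssim m\eta(L/r)^dn^{-1/2}\lesssim m\eta L^{\tau\gamma_*}.
\]

Finally, if $2(\ell+1)>L$, the bound $\osc_SZ\le1$ gives $\Oc_\ell(Z)\lesssim m$.

Thus (MSG) with weight $C(\ell+1)^{-1-\gamma}$ would imply $\eta\lesssim m\eta L^{\tau\gamma_*}r^{-\gamma}+mL^{-\gamma}$, hence
\[
1\lesssim mL^{-\tau(\gamma-\gamma_*)}+m^{2+d+\beta}L^{-(\gamma-\gamma_*)}.
\]
For $\gamma>\gamma_*$ this is false when $L$ is large. So (MSG) fails, and with it (MLSI).
\end{proof}

\subsection{Duplicated marks}

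Given $p$, let $\X_x:=(\xi_x^L)_{L=2,4,8,\ldots}$ consist of independent Bernoulli variables with parameters $p(L)/(2|B_L|)$, and let $A_x:=(\xi_x^L,\xi^L_{x+4Le_1})_L$. The event $\rho_S>\ell$ requires that $\xi_x^L$ or its copy equal $1$ for some $x\in S$ and some $L>\ell/4$. This has probability at most $C|S|\ell^{-d}p(\ell/4)$. In particular, (L) holds with $1\wedge Cp(\cdot/4)$ in place of $p$.

The variable $Z:=\max_{x\in B_L}\xi_x^L$ satisfies $\frac14p(L)\le\p[Z=1]\le\frac12p(L)$. It can be read from $A$ on either of the cubes $B_L$ and $B_L(-4Le_1)$, which are at distance $2L$. Hence $\Oc_\ell(Z)=0$ for $\ell<L-1$, and $\Oc_\ell(Z)\lesssim1$ otherwise. Any admissible weight must therefore satisfy
\[
\int_{L-1}^\infty\pi\gtrsim p(L)\quad\text{for (MSG)},\qquad\int_{L-1}^\infty\pi\gtrsim\Lambda(p(L))\quad\text{for (MLSI)}.
\]
For $p(\ell)=1\wedge\ell^{-\beta}$, these bounds match Theorem~\ref{th:gen}(ii), including the logarithm. For $p\equiv1$, we get a field with $\p[\rho_{\{x\}}>\ell]\lesssim\ell^{-d}$ that satisfies (MSG) with no integrable weight. This completes the proof of Corollary~\ref{cor:site}.

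\subsection{Poisson inclusions with unbounded radii}

Consider inclusions centered at the points of a Poisson process, with i.i.d.\ radii distributed as $\mathsf r$, and let the value of the field at a point be determined by the marked inclusions that contain it. A logarithmic Sobolev inequality is obtained in~\cite[Proposition~3.6(i)]{DG} only when $\mathsf r$ is bounded.

Let $\X_x$ be the marked process in the cell of $x$. If $Q$ has side $\ell$, the event $\rho_Q>\ell$ requires an old or a new point in the cells of $Q$ with radius at least $\ell$. So (L) holds with $p(\ell)=1\wedge C\sup_{t\ge\ell}t^d\,\p[\mathsf r\ge t]$ for $\ell\ge1$, and Theorem~\ref{th:gen}(ii) applies. For instance, if $\p[\mathsf r\ge\ell]\lesssim\ell^{-d-\beta}$ with $\beta>0$, then (MLSI) holds with weight $C(\ell+1)^{-1-\beta}\log(\ell+2)$.

\subsection{Finitary codings}\label{sec:fin}

Suppose that $A_x$ is unaffected by modifications of $\X$ outside $B_{\mathsf r_x}(x)$, where $\mathsf r_x=\mathsf r_x(\X)$ is a random coding radius, as in~\cite{CGT}. For a cube $Q$ of side $\ell$,
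\[
\p[\rho_Q>\ell]\le\sum_{x:\,d(x,Q)>\ell}\p[\mathsf r_x\ge d(x,Q)]\lesssim\sum_{t>\ell}t^{d-1}\sup_x\p[\mathsf r_x\ge t].
\]
If $\sup_x\E[\mathsf r_x^{d+\beta}]<\infty$ for some $\beta>0$, Theorem~\ref{th:main}(i) therefore gives (MSG) and (MLSI) for all $\gamma<\gamma_*$. If the coding radii have uniform exponential tails, Theorem~\ref{th:gen}(i) gives all three inequalities with an exponential weight.

\appendix

\section{Proof of the entropy estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
For (i)--(iii) we may assume $J>0$. We use the classical variational formula
\[
\Ent[f^2]=\inf_{c>0}\nu[\Phi_c(f)],\qquad\Phi_c(u):=u^2\log(u^2/c^2)-u^2+c^2=c^2\Phi_1(u/c).
\]
The function $\psi(u):=\operatorname{sign}(u-1)\Phi_1(u)^{1/2}$ is $C^1$ on $\R_+$. Its derivative is $2u\log u/\psi(u)$ for $u\ne0,1$, so that $|\psi'(u)|^2\lesssim\log(e+u)$.

Choose $c^2:=\nu[g^2]+\delta J$. Then $\nu[\Phi_c(g)]\le\Ent[g^2]+\delta J$, and $f,g\le2c\delta^{-1/2}$, and $|f-c|\le2J^{1/2}$. Consequently,
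\[
\big|\Phi_c(f)^{1/2}-\Phi_c(g)^{1/2}\big|^2\lesssim\big(\log\tfrac e\delta\big)(f-g)^2,\qquad\Phi_c(f)\lesssim\big(\log\tfrac e\delta\big)J.
\]
The first bound and Minkowski's inequality give~(i). Item~(ii) follows from~(i) with the constant function $g=\nu[f]$. For~(iii), we may assume that $\delta:=\nu[f\ne g]$ is positive, and we combine the second bound with $\nu[\Phi_c(f)]\le\nu[\Phi_c(g)]+\delta\sup\Phi_c(f)$.

For~(iv), normalize $\nu[F]=1$. For $a\ge0$, Taylor's formula gives $\Ent[F+a]=\nu[\varphi_a(F)]$, where
\[
\varphi_a(u):=(u-1)^2\int_0^1\frac{1-t}{a+1-t+tu}\,dt.
\]
Thus, for $a>0$,
\[
0\le\varphi_0(u)-\varphi_a(u)\le(u-1)^2\int_0^1\frac{1-t}{1-t+tu}\cdot\frac a{a+1-t}\,dt.
\]
The first factor in the integral is non-increasing in $t$ and the second is increasing. By Chebyshev's integral inequality, the right-hand side is at most $\varphi_0(u)\,a\log(1+\frac1a)\le a^{1/2}\varphi_0(u)$. It remains to take $a=\e^2$.
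\end{proof}

\end{document}
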